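\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Coad}{Coad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the local openness of momentum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Montaldi and Tokieda that
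  momentum maps are locally $G$-open relative to their image. It rests
  on an elementary inequality for unitary representations, and uses no
  convexity, connectedness or openness theorem for momentum maps. For
  noncompact $G$ the original statement needs a correction: we isolate
  a condition, automatic for compact $G$, that is necessary and
  sufficient for the conclusion, and we exhibit an action with compact
  momentum isotropy for which it fails. We also show that the
  persistence of extremal relative equilibria holds without this
  condition.
\end{abstract}

\maketitle

\section{Introduction}

At a point with finite isotropy a momentum map is a submersion, so all
nearby values of momentum are attained nearby. At a point with
continuous isotropy the most one can ask is that those nearby values
which are attained at all be attained near the group orbit. In this
paper we derive this property from the inequality
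$(s-1)^2\leqslant|s^2-1|$, valid for $s>0$.

Let a connected Lie group $G$ act properly and symplectically on a
connected symplectic manifold $M$, with momentum map $\Phi:M\to\fg^*$.
We write $g\cdot\mu=\Coad_g\mu+\theta(g)$ for the \emph{modified
coadjoint action}, the affine action that makes $\Phi$ equivariant
\cite{Souriau}. Fix $x\in M$, put $\mu=\Phi(x)$, and assume that the
isotropy subgroup $G_\mu$ is compact. A map is \emph{open relative to
its image} if it takes open sets to sets that are open in the subspace
topology of its image. It is \emph{$G$-open relative to its image} if
it does so for $G$-invariant open sets.

Montaldi and Tokieda \cite[Theorem~1]{MT} state that the restriction
of $\Phi$ to some invariant neighbourhood of $x$ is $G$-open relative
to its image. In this generality the statement is false
(Section~\ref{sec:counter}), and we shall prove it in every case in
which it is true. The obstruction lies in the action of $G$ on
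$\fg^*$. The normal form at $x$ determines a cone
$C\subset\fg_\mu^*\subset\fg^*$, given by (\ref{eq:ZC}) below, and a
noncompact group can glue one face of $\mu+C$ to another. Writing
$C_\delta=\{\nu\in C : |\nu|<\delta\}$, we are led to the condition
\begin{equation}\tag{$*$}
  \begin{gathered}
  \text{for some $\delta>0$ the map }\
  C_\delta\to\fg^*/G,\ \ \nu\mapsto G\cdot(\mu+\nu)\\
  \text{is open relative to its image.}
  \end{gathered}
\end{equation}

\begin{Theorem}\label{thm:open}
  Let $M,G,\Phi,x,\mu$ be as above, with $G_\mu$ compact. Then $x$ has
  a $G$-invariant neighbourhood on which $\Phi$ is $G$-open relative
  to its image if and only if $(*)$ holds. Condition $(*)$ holds
  whenever $G$ is compact, and more generally whenever $G_\mu$ is
  connected and $G$ acts properly on an invariant open neighbourhood
  of $\mu$.
\end{Theorem}

The dynamical application \cite[Theorem~2]{MT} needs no extra
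hypothesis. A \emph{relative equilibrium} of an invariant Hamiltonian
$h$ is a trajectory contained in a group orbit. One passing through
$x$ is \emph{extremal} if the function induced by $h$ on
$\Phi\inv(\mu)/G_\mu$ has a local extremum at the class of $x$. As in
\cite[Section~5]{MT}, the extremum is understood to be strict.

\begin{Theorem}\label{thm:persist}
  Let $M,G,\Phi,x,\mu$ be as above, with $G_\mu$ compact, and let
  $U_0$ be a small enough tube around $G\cdot x$
  (Section~\ref{sec:model}). If $x$ lies on an extremal relative
  equilibrium of a $G$-invariant Hamiltonian $h$, then every $\mu'$ in
  some $G$-invariant neighbourhood of $\mu$ in $\Phi(U_0)$ is the
  momentum of a relative equilibrium of $h$ in $U_0$.
\end{Theorem}

The same then holds for any invariant neighbourhood $U_0$ on which
$\Phi$ is $G$-open relative to its image, since a small tube has open
image in $\Phi(U_0)$.

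The earlier proofs of local openness that we know pass through global
theorems. Montaldi and Tokieda apply Sjamaar's openness theorem
\cite{Sj,LMTW} and the nonabelian convexity theorem to the
projectivised symplectic slice. For compact $G$, Knop
\cite[Theorem~5.1]{Knop}, by an argument close to one of Karshon and
Lerman \cite{KL}, compactifies the slice by a symplectic cut. He then
uses the connectedness of the fibres of proper momentum maps and
Sjamaar's theorem on local momentum cones. The proof below needs none
of these results. Apart from the normal form it uses only Farkas'
lemma and textbook facts about compact groups and algebraic varieties.

Several of its ideas come from elsewhere. The plan of
Section~\ref{sec:linear} is to perturb to a generic vector, move it by
the complexified group, and bound the displacement by a linear
function of the change in momentum. This is how Hamilton and Moitra
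\cite{HM} treat the Paulsen problem in frame theory, and
Lemma~\ref{lem:estimate} extends their estimate to arbitrary
representations. (See \cite{MNS,Tam} for recent square-root bounds for
frames and for the Schur--Horn map.) Lemma~\ref{lem:dense} is a form
of the Hilbert--Mumford and Kempf--Ness criteria \cite{KN,King}, which
we prove in full. Section~\ref{sec:open} uses the shifting trick, as
in Mumford's appendix to \cite{Ness}, with the coadjoint orbits
assembled into the variety familiar from symplectic implosion
\cite{GJS}. The minimisation argument for persistence is that of
\cite{Mo,MT}.

Sections~\ref{sec:model}--\ref{sec:open} contain the whole proof of
Theorem~\ref{thm:open}. Theorem~\ref{thm:persist} is proved in
Section~\ref{sec:persist}, and Section~\ref{sec:counter} gives the
counter-example.

\section{Reduction to a local model}\label{sec:model}

For a unitary representation $W$ of a compact Lie group $L$, define
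the equivariant quadratic map
$$
J_W:W\to\fl^*,\qquad J_W(w)(\xi)=\langle i\xi w,w\rangle .
$$
Norms on $\fl$ and $\fl^*$ will always come from an invariant inner
product.

Let $K$ and $H\subset K$ be the identity components of $G_\mu$ and
$G_x$. Choose a $G_\mu$-invariant complement to $\fk$ in $\fg$ and
identify $\fk^*$ with its annihilator. For $k\in G_\mu$ and
$\nu\in\fk^*$ we then have $k\cdot(\mu+\nu)=\mu+k\nu$, where $k\nu$
denotes the ordinary coadjoint action. The tangent space to an orbit
in $\fg^*$ is the annihilator of the isotropy algebra, so $\fk^*$ is
complementary to $T_\mu(G\cdot\mu)$. Hence, if $B_\eps\subset\fk^*$ is
the open ball of small radius $\eps$,
\begin{equation}\label{eq:transversal}
  G\times_K B_\eps\to\fg^*,\qquad [g,\nu]\mapsto g\cdot(\mu+\nu)
\end{equation}
is a local diffeomorphism.

Let $V=\ker d\Phi(x)/T_x(G_\mu\cdot x)$ be the symplectic slice at
$x$, with a $G_x$-invariant Hermitian structure for which its
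quadratic momentum map is $-J_V$. Put
\begin{equation}\label{eq:ZC}
  Z=\{(\nu,v)\in\fk^*\times V : \nu|_\fh+J_V(v)=0\},\qquad
  p(\nu,v)=\nu,\qquad C=Kp(Z),
\end{equation}
and let $Z_\eps$ be the part of $Z$ where $|\nu|<\eps$ and $|v|<\eps$.
The Marle--Guillemin--Sternberg normal form (\cite{Marle,GS}; see
\cite[Chapter~7]{OR} for proper actions and cocycles) says that for
small $\eps$ an invariant open neighbourhood of $x$ is equivariantly
diffeomorphic to the \emph{tube}
\begin{equation}\label{eq:MGS}
  U_\eps=G\times_{G_x}Z_\eps,\qquad\text{with}\quad
  x=[1,0,0],\quad \Phi[g,\nu,v]=g\cdot(\mu+\nu).
\end{equation}
(The usual statement parametrises $Z$ by $(\fk/\fh)^*\times V$.) Every
invariant neighbourhood of $x$ contains a tube.

Define $q:\fk^*\to\fg^*/G$ by $q(\nu)=G\cdot(\mu+\nu)$. This map is
$K$-invariant, and it is open on $B_\eps$ by (\ref{eq:transversal}).
The invariant open subsets of $U_\eps$ are the images of the sets
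$G\times O$ with $O$ open in $Z_\eps$. Therefore \emph{$\Phi|_{U_\eps}$
is $G$-open relative to its image if and only if $q\circ p|_{Z_\eps}$
is open relative to its image.}

\section{Distance to levels of quadratic momentum maps}
\label{sec:linear}

In this section $W$ is a unitary representation of a compact connected
Lie group $L$, and $J=J_W$. The action extends to the complexification
$L^\C=L\exp(i\fl)$. Fix a Cartan subalgebra $\ft\subset\fl$, and
orthonormal coordinates $w_j$ on $W$ in which each $i\xi$, for
$\xi\in\ft$, is diagonal with real entries $\chi_j(\xi)$. Thus
$J(w)|_\ft=\sum_j|w_j|^2\chi_j$.

\begin{Lemma}\label{lem:estimate}
  There is a constant $c$ such that for all $w\in W$ and $\xi\in\fl$,
  $$
  |e^{i\xi}w-w|^2\leqslant c\,|J(e^{i\xi}w)-J(w)|.
  $$
\end{Lemma}

\begin{proof}
  Conjugating by $L$, we may assume $\xi\in\ft$. The list of signs
  ($+$, $-$ or $0$) of the $\chi_j(\xi)$ takes only finitely many
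  values. For each such list fix one $\eta\in\ft$ that realises it,
  scaled so that every nonzero $\chi_j(\eta)$ has modulus at least
  $1$. Let $c$ be the largest of the norms $|\eta|$.

  The number $d_j=(e^{2\chi_j(\xi)}-1)|w_j|^2$ either vanishes or has
  the sign of $\chi_j(\xi)$. Using $(s-1)^2\leqslant|s^2-1|$ and the
  vector $\eta$ belonging to $\xi$, we get
  $$
  |e^{i\xi}w-w|^2\leqslant\sum_j|d_j|\leqslant\sum_jd_j\chi_j(\eta)
  =\bigl(J(e^{i\xi}w)-J(w)\bigr)(\eta),
  $$
  and the lemma follows.
\end{proof}

We shall use the following standard fact twice.
\begin{itemize}
\item[(F)] If a linear subspace $F\subset W$ is stable under a Borel
  subgroup $B$ of $L^\C$, then $LF=L^\C F$, and this set is a closed
  irreducible algebraic subvariety of $W$.
\end{itemize}
Indeed $L^\C=LB$; the set is the image of the irreducible variety
$L^\C\times F$; and it is the projection of the closed subvariety
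$\{(gB,w):g\inv w\in F\}$ along the projective variety $L^\C/B$.

\begin{Lemma}\label{lem:dense}
  Let $X\subset W$ be a closed irreducible algebraic subvariety, and
  let $\tau\in J(X)$ be fixed by $L$. Then
  $\inf_{g\in L^\C}|J(gw)-\tau|=0$ for all $w$ in a dense subset of
  $X$.
\end{Lemma}

\begin{proof}
  For $\xi\in\ft$ let $W_\xi$ be the sum of the coordinate axes with
  $\chi_j(\xi)\leqslant0$. It is stable under the Borel subgroup
  defined by any system of positive roots that are $\leqslant0$ on
  $\xi$. There are only finitely many such subspaces, so by (F)
  $$
  \cN=\bigcup_{\xi\in\ft,\ \tau(\xi)>0}LW_\xi
  $$
  is Zariski closed. On $W_\xi$ we have $J(\cdot)(\xi)\leqslant0$, so
  $\cN$ misses the $L$-invariant set $J\inv(\tau)$. Thus
  $X\setminus\cN$ is a nonempty Zariski open subset of $X$, and is
  dense in the usual topology.

  Fix $w\in X\setminus\cN$. As $\tau$ is fixed by $L$, there is a
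  homomorphism $\ell:L^\C\to\R$ with $\ell(ke^{i\xi})=\tau(\xi)$ for
  $k\in L$, $\xi\in\fl$, namely a real combination of logarithms of
  moduli of characters. Put
  $$
  f(g)=\tfrac12|gw|^2-\ell(g).
  $$
  We claim that $f$ is bounded below. Since $f(kg)=f(g)$ for $k\in L$,
  it suffices to consider $g=e^{i\xi}k$ with $\xi\in\ft$, $k\in L$,
  and by compactness we may keep $k$ near a given $k_0$. Let
  $I=\{j:(k_0w)_j\neq0\}$. Because $k_0w\notin\cN$, no $\xi\in\ft$
  satisfies both $\tau(\xi)>0$ and $\chi_j(\xi)\leqslant0$ for all
  $j\in I$. By Farkas' lemma, $\tau|_\ft=\sum_{j\in I}t_j\chi_j$ with
  $t_j\geqslant0$. Hence there is $b>0$ such that, for all $k$ near
  $k_0$ and all $\xi\in\ft$,
  $$
  f(e^{i\xi}k)\geqslant
  \sum_{j\in I}\bigl(b\,e^{2\chi_j(\xi)}-t_j\chi_j(\xi)\bigr).
  $$
  Each summand is bounded below, which proves the claim.

  For $\xi\in\fl$, the derivative of $f$ at $t=0$ is $0$ along
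  $e^{t\xi}g$ and $(J(gw)-\tau)(\xi)$ along $e^{it\xi}g$. So
  $|\nabla f(g)|=|J(gw)-\tau|$ for the right-invariant metric on
  $L^\C$ defined by $\fl\oplus i\fl$, which is complete. If this norm
  were bounded away from $0$, then $f$ would tend to $-\infty$ along
  the flow of the unit vector field $-\nabla f/|\nabla f|$.
\end{proof}

\begin{Proposition}\label{prop:distance}
  Let $X$ and $\tau$ be as in Lemma~\ref{lem:dense}, with $X$
  invariant under $L^\C$. For every $w\in X$ there is $w'\in X$ with
  $$
  J(w')=\tau,\qquad |w'-w|^2\leqslant c\,|J(w)-\tau|,
  $$
  where $c$ is the constant of Lemma~\ref{lem:estimate}, independent
  of $w$ and $\tau$.
\end{Proposition}

\begin{proof}
  Lemma~\ref{lem:dense} gives $w_n\to w$ in $X$ and
  $g_n=k_ne^{i\xi_n}$ with $J(g_nw_n)\to\tau$. Since $L$ fixes $\tau$,
  the points $w_n'=e^{i\xi_n}w_n\in X$ also satisfy $J(w_n')\to\tau$.
  By Lemma~\ref{lem:estimate},
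  $|w_n'-w_n|^2\leqslant c\,|J(w)-\tau|+o(1)$. So $\{w_n'\}$ is
  bounded, and any limit point will serve as $w'$.
\end{proof}

\section{Local openness}\label{sec:open}

We return to the notation of Section~\ref{sec:model}.

\begin{Proposition}\label{prop:open}
  If $O$ is open in $Z$, then $Kp(O)$ is open in $C$.
\end{Proposition}

\begin{proof}
  Choose irreducible unitary representations $E_1,\dots,E_r$ of $K$
  whose highest weights $\varpi_j$ generate the closed Weyl chamber as
  a convex cone. (Take positive multiples of the fundamental weights,
  together with a basis of the characters of $K$ and their inverses.)
  Let $e_j\in E_j$ be unit highest weight vectors, and put
  $$
  E=E_1\oplus\dots\oplus E_r,\qquad
  Y=K(\C e_1\oplus\dots\oplus\C e_r).
  $$
  By (F), $Y$ is a closed irreducible subvariety of $E$. It is
  invariant under $K^\C$ and under rescaling each $E_j$. From
  $J_E(\sum a_je_j)=\sum|a_j|^2\varpi_j$ we read off two properties:
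  \begin{enumerate}
  \item every $\lambda\in\fk^*$ equals $J_E(y)$ for some $y\in Y$ with
    $|y|^2\leqslant\mathrm{const}\cdot|\lambda|$;
  \item for $y=(y_1,\dots,y_r)\in Y$, the $K$-orbit of $J_E(y)$
    depends only on the norms $|y_j|$.
  \end{enumerate}
  Let $L=H\times\mathrm U(1)^r$ act on $W=E\oplus V$, the $j$th circle
  acting by scalars on $E_j$, so that
  $$
  J_W(y,v)=\bigl(J_E(y)|_\fh+J_V(v),\ |y_1|^2,\dots,|y_r|^2\bigr).
  $$
  The variety $X=Y\times V$ is closed, irreducible and
  $L^\C$-invariant.

  Now let $(\nu,v)\in O$ and $\lambda\in C$. Take $y$ as in (1) and
  put $\tau=(0,|y_1|^2,\dots,|y_r|^2)$, which is fixed by $L$. By the
  definition of $C$ we have $(k\lambda,u)\in Z$ for some $k\in K$ and
  $u\in V$, whence $\tau=J_W(ky,u)\in J_W(X)$. Moreover
  $J_W(y,v)-\tau=((\lambda-\nu)|_\fh,0)$.
  Proposition~\ref{prop:distance} therefore gives $(y',v')\in X$ with
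  $$
  J_W(y',v')=\tau,\qquad
  |y'-y|^2+|v'-v|^2\leqslant c\,|\lambda-\nu|.
  $$
  Put $\nu'=J_E(y')$. The first component of the equation says that
  $(\nu',v')\in Z$, and by (2) the others say that $\nu'\in K\lambda$.
  As $\lambda\to\nu$, the vector $y$ stays bounded, so
  $\nu'-\lambda=J_E(y')-J_E(y)\to0$ and $(\nu',v')\to(\nu,v)$. Thus
  $\lambda\in Kp(O)$ for all $\lambda\in C$ close to $\nu$. Since
  $Kp(O)$ and $C$ are $K$-invariant, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
  By Proposition~\ref{prop:open}, $D_\eps=Kp(Z_\eps)\subset C_\eps$ is
  an open neighbourhood of $0$ in $C$. The images of open sets under
  $q\circ p|_{Z_\eps}$ and under $q|_{D_\eps}$ form the same family.
  Indeed, for $O$ open in $Z_\eps$ and $A$ open in $D_\eps$,
  $$
  q(p(O))=q(Kp(O)),\qquad q(A)=q\bigl(p(Z_\eps\cap p\inv(KA))\bigr),
  $$
  and $Kp(O)$ is open by the same proposition. By
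  Section~\ref{sec:model}, then, $\Phi|_{U_\eps}$ is $G$-open relative
  to its image if and only if $q|_{D_\eps}$ is open relative to its
  image. These properties pass to smaller (invariant) open sets, and
  $U_\eps$ and $D_\eps$ are arbitrarily small. This proves the
  equivalence.

  Suppose that $G_\mu=K$ and that $G$ acts properly on an invariant
  open neighbourhood of $\mu$. By the slice theorem
  (\ref{eq:transversal}) is injective for small $\eps$, so the fibres
  of the open map $q|_{B_\eps}$ are the $K$-orbits. Then $C_\eps$ is a
  union of fibres, so $q(A\cap C_\eps)=q(A)\cap q(C_\eps)$ for every
  open $A\subset B_\eps$, which gives $(*)$. Finally, if $G$ is
  compact, its affine action on $\fg^*$ is proper and has a fixed
  point. It is thus a translate of the ordinary coadjoint action,
  whose isotropy subgroups are connected.
\end{proof}

\section{Persistence of relative equilibria}\label{sec:persist}

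To prove Theorem~\ref{thm:persist} without $(*)$ we need to know that
an orbit passing very close to $\mu$ meets $\mu+B_\eps$ only close to
$\mu$. This is obvious when (\ref{eq:transversal}) is injective.

\begin{Lemma}\label{lem:return}
  There are $\eps>0$ and $c'\geqslant1$ such that
  $|\nu|\leqslant c'|\nu'|$ whenever $\nu,\nu'\in B_\eps$ and
  $q(\nu)=q(\nu')$.
\end{Lemma}

\begin{proof}
  Let $T$ be a maximal torus of $K$, with Lie algebra $\ft$ and
  normaliser $N$ in $G$. We first check that $N$ has finitely many
  components. By \cite[Chapter~XV, Theorem~3.1]{Ho}, there are a
  compact subgroup $G_c\supset T$ and $\Ad(G_c)$-invariant subspaces
  $\fs_j\subset\fg$ such that each $g\in G$ is uniquely of the form
  $\exp\xi_1\cdots\exp\xi_m\,k$ with $\xi_j\in\fs_j$, $k\in G_c$. If
  $g\in N$, then $T$ fixes the coset $gG_c$ and hence each $\xi_j$.
  Shrinking the $\xi_j$ to $0$ joins $g$, within $N$, to the compact
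  group $N\cap G_c$.

  Now let $g\cdot(\mu+\nu)=\mu+\nu'$. Moving $\nu$ and $\nu'$ by $K$,
  we may assume that $T$ fixes both. Since (\ref{eq:transversal}) is a
  local diffeomorphism, the identity components of $G_{\mu+\nu}$ and
  $G_{\mu+\nu'}$ lie in $K$, so $T$ is a maximal torus of each. By the
  conjugacy of maximal tori we may take $g\in N$. Then
  $$
  \nu'|_\ft=\nu|_\ft\circ\Ad_{g\inv}+(g\cdot\mu-\mu)|_\ft .
  $$
  The right-hand side is an invertible affine function of $\nu|_\ft$
  that depends only on the component of $g$ in $N$. For the linear
  part this holds because $\operatorname{Aut}(T)$ is discrete. For the
  constant part it holds because $T$ fixes $g\cdot\mu$, so that the
  tangent space to the orbit there annihilates $\ft$. Of these
  finitely many affine maps, only the linear ones can occur when
  $\eps$ is small. Since restriction to $\ft$ is injective on the
  $T$-fixed subspace of $\fk^*$, the lemma follows.
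\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:persist}]
  Let $U_0=U_\eps$, with $\eps$ small enough for
  Section~\ref{sec:model} and Lemma~\ref{lem:return}. Changing the
  sign of $h$ if necessary, we assume the extremum is a minimum. Write
  $\tilde h(z)=h[1,z]$ for $z\in Z_\eps$. Choose $0<\rho<\eps$ such
  that $\tilde h(0,v)>\tilde h(0,0)$ at all points $(0,v)\neq(0,0)$ of
  the compact set $Q=\overline{Z_\rho}$.

  For $\lambda\in C$ put $Q_\lambda=Q\cap p\inv(K\lambda)$. By
  Proposition~\ref{prop:open}, as $\lambda\to0$ these compact sets
  contain points tending to $(0,0)$. Let $z_\lambda$ minimise
  $\tilde h$ on $Q_\lambda$. Any limit point of $z_\lambda$ as
  $\lambda\to0$ has the form $(0,v)$ with
  $\tilde h(0,v)\leqslant\tilde h(0,0)$, and so equals $(0,0)$. Hence
  there is $0<\delta<\eps$ such that $z_\lambda\in Z_\rho$ for all
  $\lambda\in C_\delta$.

  For such $\lambda$ write $z_\lambda=(\nu,v)$ and $m=[1,\nu,v]$. A
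  point of $\Phi\inv(\mu+\nu)$ near $m$ has the form $[g,\nu',v']$
  with $(g,\nu',v')$ near $(1,\nu,v)$. Local injectivity of
  (\ref{eq:transversal}) forces $\nu'\in K\nu$, so
  $(\nu',v')\in Q_\lambda$. Thus $m$ is a local minimum of $h$ on its
  fibre of $\Phi$.

  It follows that $m$ lies on a relative equilibrium. Indeed, the flow
  of any invariant function $f$ preserves $\Phi$, so
  $df(X_h)=-dh(X_f)=0$ at $m$. The component of $X_h(m)$ along a
  linear slice at $m$ is fixed by $G_m$, so the inner product with it
  extends to an invariant function $f$ near $G\cdot m$. That component
  therefore vanishes, and $X_h$ is tangent to $G\cdot m$.

  By equivariance, every point of $G\cdot(\mu+C_\delta)$ is the
  momentum of a relative equilibrium in $U_0$. As
  $\Phi(U_0)\subset G\cdot(\mu+C_\eps)$, Lemma~\ref{lem:return} shows
  that this set contains $\Phi(U_0)\cap G\cdot(\mu+B_{\delta/c'})$,
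  which is an invariant open neighbourhood of $\mu$ in $\Phi(U_0)$.
\end{proof}

\begin{Remark}
  The last step, together with Proposition~\ref{prop:open}, shows that
  $G$-openness \emph{at the point $x$} never needs $(*)$. The image of
  every invariant neighbourhood of $x$ in $U_0$ is a neighbourhood of
  $\mu$ in $\Phi(U_0)$.
\end{Remark}

\section{A counter-example: pencils of Hermitian forms}
\label{sec:counter}

We construct a connected group $G$ and a point $\mu$ whose isotropy
subgroup is compact and permutes three circles. Let
$D=\{t\in\R^3:t_1+t_2+t_3=0\}$, and let $P$ be the $18$-dimensional
space of linear maps from $D$ to the Hermitian $3\times3$ matrices.
The connected $21$-dimensional group
$S=\mathrm{GL}(3,\C)\times\mathrm{SL}(D)$ acts on $P$ by
$((a,b)\pi)(t)=a\,\pi(b\inv t)\,a^*$. Let $\pi_0(t)=\diag(t)$.

The pair $(a,b)$ fixes $\pi_0$ when $a\diag(t)a^*=\diag(bt)$ for all
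$t\in D$. The kernels of the nonzero singular matrices in $\pi_0(D)$
are the three coordinate axes, so $a=\sigma\diag(d_1,d_2,d_3)$ with
$\sigma$ a permutation matrix. Taking traces shows that the $|d_j|$
have a common value $d$, and then $b=d^2\sigma|_D$. The condition
$\det b=1$ means that $d=1$ and $\sigma$ is even. Thus
$$
S_{\pi_0}\simeq\mathrm U(1)^3\rtimes\mathbb Z/3,
$$
and a count of dimensions gives $\fs\,\pi_0=P$, where $\fs$ is the Lie
algebra of $S$.

Let $G=S\ltimes P^*$ act on $\fg^*=\fs^*\times P$ by the ordinary
coadjoint action, and let $\mu=(0,\pi_0)$. The subgroup $S$ acts on
each factor separately. An element $u\in P^*$ adds to the first
component of $(\alpha,\pi)$ the form $\xi\mapsto\pm u(\xi\pi)$ and
leaves $\pi$ unchanged. For $\pi=\pi_0$ this form vanishes only if
$u=0$. Hence $G_\mu=S_{\pi_0}$ is compact, $K=\mathrm U(1)^3$, and
$G_\mu$ acts on $\fk^*=\R^3$ by cyclic permutations.

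Choose the invariant complement to $\fk$ in $\fg$ to contain $P^*$, so
that all points of $\mu+\fk^*$ have second component $\pi_0$. An
element of $G$ taking one such point to another lies in
$G_\mu\ltimes P^*$, and $P^*$ does not change their restrictions to
$\fk$, because $\fk\,\pi_0=0$. Therefore
\begin{equation}\label{eq:cyclic}
  q(\nu)=q(\nu')\iff\nu'\text{ is a cyclic permutation of }\nu .
\end{equation}

Let the first two circles of $K$ act on $V=\C^2$ in the standard way,
so that $-J_V(v)=(|v_1|^2,|v_2|^2,0)$. Define $Z$ by (\ref{eq:ZC})
with $H=K$, and put $M=G\times_KZ_\eps$. For small $\eps$ this is a
symplectic manifold on which $G$ acts properly, with momentum map
(\ref{eq:MGS}). Indeed, $G\times(\mu+B_\eps)$ is a symplectic
submanifold of $T^*G$, and $M$ is an open subset of the reduction of
its product with $V$ by the free action of $K$
\cite[Section~2.3]{RT}.

\begin{Proposition}
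  The point $x=[1,0,0]\in M$ has compact momentum isotropy, but $\Phi$
  is not $G$-open relative to its image on any invariant neighbourhood
  of $x$.
\end{Proposition}

\begin{proof}
  Any invariant neighbourhood $U_0$ contains a tube $U_\rho$. Let $U$
  be the invariant open subset of $U_\rho$ where $|v_1|>|v_2|$. Fix a
  small $s>0$, so that $\mu+(s,0,0)\in\Phi(U)$, and let $0<t<s$. The
  only cyclic permutation of $(s,0,t)$ with last entry $0$ is
  $(t,s,0)$. By (\ref{eq:cyclic}), the point $\mu+(s,0,t)$ lies in
  $\Phi(U_0)$ but not in $\Phi(U)$. Letting $t\to0$ shows that
  $\Phi(U)$ is not open in $\Phi(U_0)$.
\end{proof}

\begin{Remark}
  The step of \cite{MT} that fails here is the passage from a subgroup
  to the whole group. Lemma~3 of that paper is proved for maps that
  are open into their target, but is applied to maps that are only
  open relative to their image. Proposition~\ref{prop:open} makes the
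  passage from $H$ to $K$ directly, and $(*)$ is exactly what is
  needed to go on from $K$ to $G$. We do not know whether the
  connectedness of $G_\mu$ alone implies $(*)$.
\end{Remark}

\end{document}
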